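\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\hgt}{ht}

\title[Small values of Dedekind zeta functions]{Polynomially small values of Dedekind zeta functions on and across the critical line}
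\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caro, Pazuki and Pengo proved that the special values $|\zeta_K^*(s)|$ do not have the Bogomolov property when $s$ is a real number with $s\ge\frac12$. We extend this to the whole half-plane $\re(s)\ge\frac12$, and to a region on the left of the critical line. More precisely, for every $s$ in an open set which contains all the non-real points of this half-plane, we construct infinitely many number fields with $0<|\zeta_K^*(s)|\le\Delta_K^{-c}$, where $\Delta_K$ is the absolute discriminant and $c=c(s)>0$. The proof is unconditional. It rests on a bound of Lindel\"of type for certain fields of bounded root discriminant. Under the Generalized Riemann Hypothesis, we show that decay by a power of $\Delta_K$ is the fastest possible off the critical line, and that the Northcott and Bogomolov properties are equivalent for almost every $s\in\C$.
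\end{abstract}

\maketitle

\section{Introduction}

For a number field $K$ and $s\in\C$, let $\zeta_K^*(s)$ be the leading Laurent coefficient of $\zeta_K$ at $s$. Following \cite{CPP}, we call
\[
h_s(K):=|\zeta_K^*(s)|>0
\]
the \emph{Dedekind height} at $s$, and we view it as a function on the set $\mathcal N$ of isomorphism classes of number fields. It has the \emph{Northcott property} if all the sets $\{h_s\le B\}$ are finite. It has the weaker \emph{Bogomolov property} if $\inf h_s(\mathcal N)$ is not an accumulation point of $h_s(\mathcal N)$. Writing $\Delta_K$ for the absolute value of the discriminant, we measure both properties by the exponent
\[
\beta(s):=\liminf_{\Delta_K\to+\infty}\frac{\log h_s(K)}{\log\Delta_K}.
\]
If $\beta(s)>0$, then Hermite's theorem gives the Northcott property. If $\beta(s)<0$, then the values of $h_s$ accumulate at zero, and both properties fail.

\subsection{Historical remarks}
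Pazuki and Pengo \cite{PP} showed that, at an integer $s$, the Northcott property holds exactly when $s\le0$. G\'en\'ereux and Lal\'in \cite{GL} turned to complex $s$. When $\re(s)>1$ or $\frac12<\re(s)<1$, they proved that $\{h_s\le B\}$ is infinite for large $B$. In the second range they obtained this for every $B>0$ under the Generalized Riemann Hypothesis (GRH). They also proved the Northcott property in a large part of the half-plane $\re(s)<0$, and they used towers of bounded root discriminant to show that it fails in punctured discs around the negative integers. In those discs the small values are caused by the gamma factors.

The main theorem of Caro, Pazuki and Pengo \cite[Theorem~1.1]{CPP} states that the Bogomolov property fails at every \emph{real} $s\ge\frac12$. For $\frac12\le s\le1$ their examples are quadratic fields. At $s=\frac12$, Dong, Wang, Zhang and Zhao \cite{DWZZ} have since found, under GRH, quadratic fields with
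\[
\log h_{1/2}(K)\le-c\sqrt{\frac{\log\Delta_K\,\log\log\log\Delta_K}{\log\log\Delta_K}}
\]
for any $c<1$. See \cite{Small} for recent bounds to the right of $\frac12$. At complex points with $\re(s)>\frac12$, the study of the distribution of quadratic $L$-values goes back to Elliott \cite{Elliott}. In the half-plane $\re(s)\ge\frac12$, none of these works saves a fixed power of the discriminant. We know of no earlier result on the Bogomolov property at the non-real points of the critical line, or just to the left of this line.

Our approach comes from the theory of infinite number fields of Ihara \cite{Ihara} and of Tsfasman and Vl\u adu\c t \cite{TV}. Zykin \cite{Zykin} proved under GRH that, in a tower of bounded root discriminant, the size of $\zeta_K(s)$ for $\re(s)>\frac12$ is governed by the primes of bounded norm. If $s$ is real, their Euler factors are all greater than $1$. If $s$ is not real, some Euler factors have modulus less than $1$, and one can hope to make these dominate.

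\subsection{Main results}
We carry out this plan without GRH, and up to the critical line. The gain is large enough to take us across the line.

\begin{theorem}[Main Theorem]\label{main}
There exists an open set $\Omega\subseteq\C$, containing every non-real $s$ with $\re(s)\ge\frac12$, with the following property. For every $s\in\Omega$ there exist $c>0$ and infinitely many number fields $K$, of bounded root discriminant, such that
\[
0<|\zeta_K^*(s)|\le\Delta_K^{-c}.
\]
In particular $\beta(s)<0$, and $h_s$ does not have the Bogomolov property.
\end{theorem}

Together with \cite[Theorem~1.1]{CPP}, this shows that the Bogomolov property fails on the whole closed half-plane $\re(s)\ge\frac12$. It also fails on a neighborhood of each point $\frac12+it$ with $t\ne0$. When $\re(s)>1$, the bound is optimal up to the value of $c$, because $|\zeta_K(s)|\ge\zeta(\re(s))^{-[K:\Q]}$ and $[K:\Q]\ll\log\Delta_K$.

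For $\re(s)>1$ the proof is short, and is given in Section~\ref{sec:outside}. For $\re(s)\le1$ we use the following theorem, which is the technical heart of the paper. Here $n_K:=[K:\Q]$ and $\delta_K:=\Delta_K^{1/n_K}$.

\begin{theorem}\label{towers}
Let $y$ be sufficiently large, and let $T$ be any set of odd primes not exceeding $y$. There exist infinitely many number fields $K$ with $\log\delta_K\ll y\log y$, in which the primes of $T$ split completely, and such that
\[
\frac{\log h_{\sigma+it}(K)}{n_K}\le\sum_{p\in T}\frac{\cos(t\log p)}{p^\sigma}+O\Big(\sum_{p\le y}\frac1{p^{2\sigma}}\Big)
\]
whenever $\frac12\le\sigma\le1$ and $y^{-1}\le|t|\le y^y$. The implied constants are absolute.
\end{theorem}

The fields $K$ are large abelian extensions of the layers $F$ of a Golod--Shafarevich tower. The proof, in Section~\ref{sec:right}, has three parts:
\begin{itemize}
\item we choose a modulus $q$ for which $(\cO_F/q)^\times$ has a very small exponent, so that many ray class characters are trivial on all the primes above $T$;
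\item we bound the second moment of the corresponding $L$-functions, uniformly in the degree of $F$;
\item we use subharmonicity to bound the order of vanishing at $s$, which lets us pass from values to special values.
\end{itemize}

The uniformity in $t$ also tells us how far to the left we can go.

\begin{theorem}\label{width}
There exist an absolute constant $c>0$ and a set $\mathcal E\subseteq\R$ of density zero such that $\beta(\sigma+it)<0$ whenever $t\notin\mathcal E$ and
\[
\sigma\ge\frac12-\frac{c}{(\log|t|)^{1/2}(\log\log|t|)^{3/2}}.
\]
\end{theorem}

Our last result goes in the opposite direction. Let $\gamma_0$ be Euler's constant, let $r_1(K)$ be the number of real places of $K$, and put
\[
\kappa:=\limsup_{\Delta_K\to+\infty}\frac{(\gamma_0+\log8\pi)\,n_K+\frac\pi2\,r_1(K)}{\log\Delta_K}.
\]
Serre's discriminant bound (see \cite{Odlyzko}) says that $\kappa\le1$ under GRH.

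\begin{theorem}\label{converse}
Assume GRH for all Dedekind zeta functions.
\begin{enumerate}
\item[(a)] The exponent $\beta(s)$ is finite if $\re(s)\ne\frac12$, and it vanishes at every real $s>\frac12$.
\item[(b)] If $|t|$ is sufficiently large and $\sigma\le\frac12-\frac1{\log\log|t|}$, then $\beta(\sigma+it)>0$.
\item[(c)] We have $\beta(s)\ne0$ for almost every $s\in\C$. At such points, the Northcott property and the Bogomolov property are both equivalent to $\beta(s)>0$.
\item[(d)] There exists $\sigma_0\in(0,\frac12]$ such that $\beta<0$ on $(0,\sigma_0)$ and $\beta>0$ on $(\sigma_0,\frac12)$. Moreover, $\sigma_0=\frac12$ if and only if $\kappa=1$.
\end{enumerate}
\end{theorem}

By (a), the rate in Theorem~\ref{main} is optimal off the critical line, up to the value of $c$, and it cannot hold at the real points $s>\frac12$. By (b), the Bogomolov property does not fail throughout any half-plane larger than $\re(s)\ge\frac12$. By (d), it fails at every positive real number if and only if Serre's bound is asymptotically attained.

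\begin{remark}
Proofs of GRH for Dedekind zeta functions have recently been announced; see \cite{Liu} and the references there. We have not checked them, and Theorems~\ref{main}, \ref{towers} and \ref{width} do not depend on them. If they are correct, Theorem~\ref{converse} is unconditional as well.
\end{remark}

\begin{remark}
We do not close the gap between Theorem~\ref{width} and Theorem~\ref{converse}(b), and we do not decide whether $\kappa=1$. Our method gives no new small values at the point $s=\frac12$ itself.
\end{remark}

\section{Notation}\label{sec:notation}

\subsection{Numbers and asymptotics}
We write $s=\sigma+it$. The letters $p$ and $\ell$ denote rational primes. Implied constants are absolute, unless a subscript says otherwise. We will use the inequality $\delta_{KK'}\le\delta_K\delta_{K'}$ for the compositum of two number fields.

\subsection{Gamma factors}
Put $\Gamma_\R(s):=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s):=(2\pi)^{-s}\Gamma(s)$. For $v\in\{\R,\C\}$ put $\gamma_v(s):=\Gamma_v(1-s)/\Gamma_v(s)$. If $a\ge0$, and either $t\neq0$ or $a<\frac12$, then
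\begin{equation}\label{eq:gamma}
\log|\gamma_v(\tfrac12-a+it)|=\int_{-a}^a\re\frac{\Gamma_v'}{\Gamma_v}(\tfrac12+x+it)\,dx.
\end{equation}
Hence Stirling's formula gives
\begin{equation}\label{eq:stirling}
\log|\gamma_v(\tfrac12-a+it)|=[v:\R]\,a\,\big(\log(1+|t|)+O(1)\big)\qquad(0\le a\le\tfrac14).
\end{equation}

\subsection{Zeta functions and $L$-functions}
Let $F$ be a number field with $r_1$ real and $r_2$ complex places. Let $\chi$ be a primitive ray class character of $F$ of conductor $\mathfrak f$, unramified at infinity. Then
\begin{equation}\label{eq:fe}
|L(s,\chi)|=(\Delta_F\Nm\mathfrak f)^{\frac12-\sigma}|\gamma_\R(s)|^{r_1}|\gamma_\C(s)|^{r_2}|L(1-\bar s,\chi)|.
\end{equation}
Taking leading coefficients when $\chi=1$, we get for every $s\in\C$
\begin{equation}\label{eq:feh}
h_s(F)=\Delta_F^{\frac12-\sigma}|\gamma_\R^*(s)|^{r_1}|\gamma_\C^*(s)|^{r_2}\,h_{1-\bar s}(F).
\end{equation}
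We need only a weak form of Rademacher's convexity bounds \cite[Theorems~4 and~5]{Rademacher}. For $\sigma\ge-\frac12$ and $\chi\ne1$, we have
\begin{equation}\label{eq:convex}
|L(s,\chi)|\le\Delta_F\,\Nm\mathfrak f\,(9+3|t|)^{n_F},\qquad
|(s-1)\zeta_F(s)|\le3|s+1|\,\Delta_F\,(9+3|t|)^{n_F}.
\end{equation}

\section{On the critical line and across it}\label{sec:line}

In this section we assume Theorem~\ref{towers} and draw its consequences. Put
\[
S_\sigma(t,y):=\sum_{2<p\le y}\frac{\max(0,-\cos(t\log p))}{p^\sigma}.
\]
Given $t$ and a large $y$ with $y^{-1}\le|t|\le y^y$, we apply Theorem~\ref{towers} to the set $T$ of odd primes $p\le y$ with $\cos(t\log p)<0$. The resulting fields satisfy
\begin{equation}\label{eq:right}
\frac{\log h_{\sigma+it}(K)}{n_K}\le-S_\sigma(t,y)+O\Big(\sum_{p\le y}p^{-2\sigma}\Big)\qquad(\tfrac12\le\sigma\le1).
\end{equation}
Let $0\le a\le(2\log y)^{-1}$, so that $p^{-a}\ge\frac12$ for $p\le y$. Combining \eqref{eq:right} at $\sigma=\frac12+a$ with \eqref{eq:feh} and \eqref{eq:stirling}, we find
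\begin{equation}\label{eq:left}
\frac{\log h_{\frac12-a+it}(K)}{n_K}\le-\frac12S_{1/2}(t,y)+C\,(\log\log y+a\,y\log y),
\end{equation}
where $C$ is an absolute constant. For fixed $y$ we have $n_K\gg_y\log\Delta_K$. So the conclusion of Theorem~\ref{main} holds at a given point as soon as the right-hand side of \eqref{eq:right} or \eqref{eq:left} is negative for some admissible $y$.

\begin{proof}[Proof of Theorem~\ref{main} for $\sigma\le1$]
Fix $t\ne0$, and put $x_k:=\exp\big((2\pi k+\frac{2\pi}3)/|t|\big)$. The primes in $[x_k,e^{2\pi/(3|t|)}x_k]$ satisfy $\cos(t\log p)\le-\frac12$. By the prime number theorem, there are $\gg_tx_k/k$ of them for large $k$. Summing over the intervals contained in $[3,y]$, we see that
\[
S_1(t,y)\to+\infty\qquad\text{and}\qquad S_{1/2}(t,y)\gg_t\frac{\sqrt y}{\log y}\qquad(y\to+\infty).
\]
If $\frac12<\sigma\le1$, then $S_\sigma\ge S_1$ and the error term in \eqref{eq:right} is $O_\sigma(1)$. So any sufficiently large $y$ will do.

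Next, fix $y$ so large that $y^{-1}<|t|<y^y$ and that the right-hand side of \eqref{eq:left} is negative at $a=0$. This right-hand side is continuous in $(a,t)$. Hence the conclusion holds at $\frac12+it$, and at all nearby points with real part at most $\frac12$.

The non-real points with $\sigma>1$ are treated in Section~\ref{sec:outside}. We can then take for $\Omega$ the interior of the set of points at which the conclusion holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{width}]
By Theorem~\ref{main} and by symmetry, we may assume that $\sigma=\frac12-a\le\frac12$ and that $t\in[\tau,2\tau]$ with $\tau$ large. Define $y$ by $y^y=2\tau$, so that $y\sim\log\tau/\log\log\tau$. Let $N$ be the number of primes in $(y/2,y]$. Since $\max(0,-x)\ge\frac12(x^2-x)$ for $|x|\le1$, we have
\[
S_{1/2}(t,y)\ge\frac1{\sqrt y}\sum_{y/2<p\le y}\Big(\frac14+\frac14\cos(2t\log p)-\frac12\cos(t\log p)\Big).
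\]
For $k\in\{1,2\}$, expanding the square gives
\[
\int_\tau^{2\tau}\Big|\sum_{y/2<p\le y}p^{ikt}\Big|^2dt=\tau N+O(y^3)\ll\tau N.
\]
So, outside a set of measure $O(\tau/N)=o(\tau)$, both of these sums have modulus at most $N/6$. For the remaining $t$ we get $S_{1/2}(t,y)\ge N/(8\sqrt y)\gg\sqrt y/\log y$. The right-hand side of \eqref{eq:left} is then negative if $a$ is at most a small multiple of
\[
y^{-1/2}(\log y)^{-2}\asymp(\log\tau)^{-1/2}(\log\log\tau)^{-3/2}.
\]
We conclude by letting $\tau$ run over the powers of $2$.
\end{proof}

\section{The right half of the critical strip}\label{sec:right}

We now prove Theorem~\ref{towers}. Throughout this section $y$ is larger than an absolute constant, $T$ is a set of odd primes not exceeding $y$, and
\[
\eta:=\frac1{10y^2}.
\]

\subsection{Construction of the fields}
The first lemma is a standard application of the Golod--Shafarevich theorem. See \cite{HMR} for much finer results on quotients by Frobenius elements.

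\begin{lemma}\label{GS}
Let $N$ be a sufficiently large integer, and let $\mathcal T$ be a set of at most $N$ primes. There exist number fields $F'$ of arbitrarily large degree, with $\log\delta_{F'}\le3N\log N$, in which the primes of $\mathcal T$ split completely.
\end{lemma}

\begin{proof}
Let $\mathcal R$ consist of the $2N$ smallest odd primes outside $\mathcal T$. These are at most $N^{3/2}$. Consider the Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside $\mathcal R\cup\{\infty\}$. By results of Shafarevich and Koch \cite[Chapter~11]{Koch}, it has generator rank $2N$ and relation rank at most $2N+1$.

Divide it by the closed normal subgroup generated by Frobenius elements at the primes of $\mathcal T$. The quotient has generator rank $d\ge N$ and relation rank at most $3N+1<d^2/4$. It is therefore infinite, by the Golod--Shafarevich theorem. The primes of $\mathcal T$ split completely in the corresponding extension. Its finite subextensions are tamely ramified, so their root discriminants are at most $\prod_{p\in\mathcal R}p\le N^{3N}$.
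\end{proof}

Next we build a base field in which $T$ splits, while the other primes of degree one are very sparse. Among these sparse primes we keep enough to form the modulus $q$.

\begin{proposition}\label{base}
There exist a multiquadratic field $E$, a positive integer $\lambda\le\exp(\log^2y)$, and a set $\cQ_0$ of at least $y^2$ primes $\ell\ge y^{2400}$ with $\ell-1\mid\lambda$, such that:
\begin{enumerate}
\item[(i)] $\log\delta_E\le3500\,y\log y$;
\item[(ii)] the primes of $T\cup\cQ_0$ split completely in $E$;
\item[(iii)] $\sum p^{-1-2\eta}<y^{-80}$, where the sum runs over the odd primes $p\notin T$ of residue degree one in $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Adleman, Pomerance and Rumely \cite[Proposition~10]{APR} proved that, for large $x$, some positive integer $\lambda\le x$ is divisible by $\ell-1$ for at least $\exp(c\log x/\log\log x)$ primes $\ell$, where $c>0$ is absolute. We take $x=\exp(\log^2y)$ and discard the primes below $y^{2400}$. This leaves a set $\cQ_1$ of at least $y^{400}$ primes.

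Let $\cP$ be the set of odd primes outside $T$. For $\cP'\subseteq\cP$ put $\omega(\cP'):=\sum_{p\in\cP'}p^{-1-2\eta}$, so that $\omega(\cP)\le5y^2$. Let $m:=\prod_{p\in T}p\le4^y$ and $Z:=\lceil e^{20y}\rceil$. Let $D:=1+mk$, where $k$ is chosen uniformly at random in $\{1,\dots,Z\}$. Then $D\le Z^{1.1}$, and the primes of $T$ split completely in $\Q(\sqrt D)$.

\medskip\noindent\textbf{Step 1: making primes inert.}
For $p\in\cP$, let $e_p$ be the expectation of $(\frac Dp)$. If $p\le Z^{3/2}$, the P\'olya--Vinogradov inequality gives $e_p\ll Z^{-1/6}$. If $x\ge Z^{3/2}$ and $D'$ is an independent copy of $D$, then
\[
\sum_{x<p\le2x}e_p^2\le\mathbb E\sum_{\substack{x<j\le2x\\ j\text{ odd}}}\Big(\frac{DD'}j\Big)\ll xZ^{-0.45}+Z^{1.1}\log Z\ll xZ^{-1/3}.
\]
Indeed, for each $D$ at most $Z^{0.55}$ values of $D'$ make $DD'$ a square. For the other values we apply P\'olya--Vinogradov modulo $4DD'$. The Cauchy--Schwarz inequality and a dyadic summation now give
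\[
\sum_{p\in\cP}|e_p|\,p^{-1-2\eta}\ll\eta^{-1}Z^{-1/6}.
\]
The probability that $(\frac Dp)\ne-1$ equals $\frac12(1+e_p+\mathbb P(p\mid D))$, which is at most $\frac23+|e_p|+Z^{-1}$. Hence, if $\omega(\cP')\ge y^{-80}$, the set $\cP'_D:=\{p\in\cP':(\frac Dp)\ne-1\}$ satisfies
\[
\mathbb E\,\omega(\cP'_D)\le\tfrac23\omega(\cP')+e^{-y}\le\tfrac7{10}\omega(\cP').
\]
By Markov's inequality, $\omega(\cP'_D)\le\frac34\omega(\cP')$ with probability at least $\frac1{15}$.

\medskip\noindent\textbf{Step 2: keeping auxiliary primes split.}
Let $\cQ'\subseteq\cQ_1$ have at least $y^2$ elements, and put $\cQ'_D:=\{\ell\in\cQ':(\frac D\ell)=1\}$. For distinct $\ell,\ell'\in\cQ'$, periodicity gives $|\mathbb E(\frac D{\ell\ell'})|\le\ell\ell'/Z$. Therefore
\[
\mathbb E\Big(\sum_{\ell\in\cQ'}\Big(\frac D\ell\Big)\Big)^2\le|\cQ'|+\frac{(\lambda+1)^4}Z\le2|\cQ'|.
\]
Moreover, $D$ has $O(y)$ prime factors. By Chebyshev's inequality, $|\cQ'_D|\ge\frac13|\cQ'|$ with probability $1-O(y^{-2})$.

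\medskip\noindent\textbf{Final step.}
Start from $(\cP',\cQ')=(\cP,\cQ_1)$. As long as $\omega(\cP')\ge y^{-80}$, choose $D$ satisfying the conclusions of both steps, and replace $(\cP',\cQ')$ by $(\cP'_D,\cQ'_D)$. This stops after at most $290\log y$ rounds. Since $3^{290\log y}\le y^{319}$, the set $\cQ'$ always keeps at least $y^2$ elements.

Let $\cQ_0$ be the final $\cQ'$, and let $E$ be generated by the square roots of the chosen integers $D$. Then (ii) holds by construction. So does (iii), because the primes which occur there belong to the final $\cP'$. Each $\Q(\sqrt D)$ has root discriminant at most $2\sqrt D\le e^{12y}$, which gives (i).
\end{proof}

Choose $\cQ\subseteq\cQ_0$ so that $q:=\prod_{\ell\in\cQ}\ell$ satisfies
\[
10^7y\log y\le\log q\le10^8y\log y,\qquad\text{and put}\qquad P:=q^{1/200}.
\]
Then $|\cQ|\le\log q/(2400\log y)\ll y$. We apply Lemma~\ref{GS} to $T\cup\cQ$, with $N=\lceil y\rceil+|\cQ|\le y^2$, and we put $F:=EF'$. The primes of $T\cup\cQ$ split completely in $F$, and
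\[
\log\delta_F\le3500\,y\log y+7y\log y+\frac{\log q}{400}\le\log P.
\]
The degree $n:=n_F$ can be arbitrarily large. From now on we assume that it is large enough in terms of $y$.

Let $\cH$ be the group of fractional ideals of $F$ generated by the primes above $T$ and by the principal ideals $(\xi)$ with $\xi\equiv1\bmod^*q$. Let $K/F$ be the class field attached to $\cH$, and let $G$ be the group of characters of $\mathrm{Gal}(K/F)$. The primes of $T$ split completely in $K$. The characters in $G$ are unramified at infinity, and their conductors divide $q\cO_F$. So the conductor-discriminant formula gives $\delta_K\le q\delta_F$, and $\log\delta_K\ll y\log y$. These are the fields of Theorem~\ref{towers}.

Let $W$ be the image in $(\cO_F/q)^\times$ of the group of $T$-units of $F$, that is, of the elements which are units at all the primes not above $T$. This group is generated by at most $n(|T|+1)$ elements. The exponent of $(\cO_F/q)^\times\cong\prod_{\ell\in\cQ}(\mathbb F_\ell^\times)^n$ divides $\lambda$, and $(\cO_F/q)^\times/W$ embeds in $\mathrm{Gal}(K/F)$. Therefore
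\begin{equation}\label{eq:W}
|W|\le\lambda^{n(|T|+1)}\le P^n\qquad\text{and}\qquad|G|\ge(\varphi(q)/P)^n\ge P^n.
\end{equation}

Finally, let $\cS$ be the set of primes of $F$ which divide $q$ or have norm at most $y^{40}$. By Proposition~\ref{base}(iii), every prime of $\cS$ either lies above $\{2\}\cup T\cup\cQ$, or has residue degree at least $2$ and lies above some $p\le y^{20}$. This gives the first of the two estimates
\begin{equation}\label{eq:V}
\sum_{\fp\in\cS}\frac{\log\Nm\fp}{\sqrt{\Nm\fp}}\ll n\sqrt y,\qquad V:=\sum_{\fp\notin\cS}\Nm\fp^{-1-2\eta}\ll ny^{-20}.
\end{equation}
In the second one, the primes of degree one contribute at most $ny^{-80}$, again by (iii). The others contribute at most $n\sum_{f\ge2,\,p^f>y^{40}}p^{-f}\ll ny^{-20}$.

\subsection{Relations of small height}
Write a fractional ideal as $\fr=\fa_1\fa_2^{-1}$, with $\fa_1$ and $\fa_2$ integral and coprime, and put $\hgt(\fr):=\Nm\fa_1\,\Nm\fa_2$. The off-diagonal terms of our second moment come from the elements of $\cH$ of height at most $X^2$, where
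\[
X:=P^{103n}=q^{n/2}P^{3n}.
\]

\begin{lemma}\label{count}
At most $X^{1/4}$ ideals $\fr\in\cH$ satisfy $\hgt(\fr)\le X^2$.
\end{lemma}

\begin{proof}
Let $\fr=\fa_1\fa_2^{-1}$ be such an ideal. For $i\in\{1,2\}$, let $A_i$ be the power of $2$ with $A_i\le(\Nm\fa_i)^{1/n}<2A_i$. Then $A_1A_2\le qP^6$. By Minkowski's theorem we can choose a non-zero $\alpha_i\in\fa_i$ all of whose conjugates have modulus at most $\delta_F^{1/2}(\Nm\fa_i)^{1/n}\le2P^{1/2}A_i$. Thus $(\alpha_i)=\fa_i\fc_i$, with $\fc_i$ integral of norm at most $P^{n/2}$. We sort the ideals $\fr$ into classes in three stages.

First we fix $A_1,A_2,\fc_1,\fc_2$. There are at most $P^n\zeta_F(2)\le(2P)^n$ integral ideals of norm at most $P^{n/2}$, so this can be done in $O((\log q)^2(2P)^{2n})$ ways.

If $\fr$ and $\fr'$ are now in the same class, then $\alpha_1\alpha_2'/(\alpha_2\alpha_1')$ generates $\fr/\fr'\in\cH$. This element is therefore prime to $q$, and its residue lies in $W$. By \eqref{eq:W}, we can split each class into at most $P^n$ parts within which this residue is always $1$. Within such a part, $\alpha_1\alpha_2'-\alpha_1'\alpha_2\in q\cO_F$.

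Lastly, $\alpha_i$ lies in a box of $F\otimes\R$ which can be cut into at most $(30P^7)^n$ cells, each of diameter at most $2P^{1/2}A_i/(10P^7)$ at every infinite place. We fix the cells which contain $\alpha_1$ and $\alpha_2$.

If $\fr$ and $\fr'$ are still in the same class, every conjugate of
\[
\alpha_1\alpha_2'-\alpha_1'\alpha_2=(\alpha_1-\alpha_1')\alpha_2'+\alpha_1'(\alpha_2'-\alpha_2)
\]
has modulus at most $\frac45A_1A_2P^{-6}<q$. This element lies in $q\cO_F$, so it vanishes, and $\fr=\fr'$. The number of classes is $O((\log q)^2(3600P^{17})^n)$, which is at most $P^{18n}\le X^{1/4}$.
\end{proof}

Lemma~\ref{count} alone would cost a factor exponential in $n\log q$, which is far more than we gain from $T$. We remove this loss by using that $\cH$ is a group. If it had many elements of small height, their products would be too numerous.

\begin{proposition}\label{meanvalue}
Let $c(\fa)$ be complex numbers supported on the integral ideals prime to $\cS$ of norm at most $X$, with $|c(\fa)|\le\Nm\fa^{-\frac12-\eta}$. Then
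\[
\frac1{|G|}\sum_{\chi\in G}\Big|\sum_\fa c(\fa)\chi(\fa)\Big|^2\le\exp(ny^{-6}).
\]
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the group of fractional ideals prime to $\cS$. For $k\ge1$ and $\fr\in\mathcal I$, put
\[
g_k(\fr):=\prod_{\fp\notin\cS}\big(k\,\Nm\fp^{-\frac12-\eta}\big)^{|v_\fp(\fr)|},\qquad
\Theta_k:=\sum_{\substack{\fr\in\cH\cap\mathcal I\\ \hgt(\fr)\le X^2}}g_k(\fr).
\]
We expand the square, use orthogonality, and take out the greatest common divisor of the two ideals. This bounds the mean value by
\[
\Theta_1\prod_{\fp\notin\cS}(1-\Nm\fp^{-1-2\eta})^{-1}\le e^{2V}\Theta_1.
\]

Let $u$ be the power of $2$ in $[y^8,2y^8)$, and let $k\le u$. Since $\Nm\fp>y^{40}$ for $\fp\notin\cS$, we have $g_k(\fr)\le\hgt(\fr)^{-1/4}$. By Lemma~\ref{count}, it follows that $\Theta_u\le X^{1/4}$, and that the terms with $\hgt(\fr)>X$ contribute at most $1$ to $\Theta_k$. The unit ideal contributes $1$, so
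\begin{equation}\label{eq:half}
\Theta_k\le2\sum_{\substack{\fr\in\cH\cap\mathcal I\\ \hgt(\fr)\le X}}g_k(\fr).
\end{equation}
For $0<\theta\le\frac12$ and $j\in\Z$ we have
\[
\sum_{i\in\Z}\theta^{|i|+|j-i|}=\theta^{|j|}\Big(|j|+1+\frac{2\theta^2}{1-\theta^2}\Big)\le(2\theta)^{|j|}e^{3\theta^2}.
\]
Taking the product over $\fp\notin\cS$, we obtain $g_k*g_k\le e^{3k^2V}g_{2k}$, where $*$ is the convolution on $\mathcal I$. Now $\cH\cap\mathcal I$ is a group, and $\hgt(\fr\fr')\le\hgt(\fr)\hgt(\fr')$. So squaring \eqref{eq:half} gives $\Theta_k^2\le4e^{3k^2V}\Theta_{2k}$, that is,
\[
\frac{\log\Theta_k}k\le\frac{\log2}k+\frac32kV+\frac{\log\Theta_{2k}}{2k}.
\]
We sum this over $k=1,2,4,\dots,u/2$ and use \eqref{eq:V}. The result is
\[
2V+\log\Theta_1\le2V+2\log2+\frac32uV+\frac{\log X}{4u}\ll1+ny^{-7}\log y,
\]
which proves the proposition, because $y$ and $n$ are large.
\end{proof}

\subsection{The second moment}
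For $\chi\in G\setminus\{1\}$, regarded as a primitive character, consider the entire function
\[
L_\cS(s,\chi):=L(s,\chi)\prod_{\fp\in\cS}\big(1-\chi(\fp)\Nm\fp^{-s}\big).
\]
Put $\cC(t):=P^{202}(1+|t|)$. Every $\fp\in\cS$ satisfies $\Nm\fp^{1/y}\le2$. By \eqref{eq:V}, the logarithm of the product over $\cS$ and its derivative are therefore $O(n\sqrt y)$ for $\sigma\ge\frac12-\frac1y$. Also $\Delta_F\Nm\mathfrak f\le P^{201n}$. Hence \eqref{eq:convex}, \eqref{eq:fe} and \eqref{eq:stirling} give
\begin{align}
|L_\cS(s,\chi)|&\le\cC(t)^n&&(\sigma\ge\tfrac12-\tfrac1y),\label{eq:trivial}\\
|L_\cS(\tfrac12-a+it,\chi)|&\le\cC(t)^{na}\,|L_\cS(\tfrac12+a+it,\chi)|&&(0\le a\le\tfrac1y).\label{eq:reflect}
\end{align}

\begin{proposition}\label{moment}
Put $\cW(t):=(1+|t|/P)^{204n}$. For $\sigma\ge\frac12+\eta$ we have
\[
M(s):=\Big(\frac1{|G|}\sum_{\chi\ne1}|L_\cS(s,\chi)|^2\Big)^{1/2}\le2\exp(ny^{-6})\,\cW(t).
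\]
\end{proposition}

In place of an approximate functional equation, we bound a supremum in terms of itself. A device of this kind appears, for instance, in \cite{Li}.

\begin{proof}
Let $M_*$ be the supremum of $M(s)/\cW(t)$ over $\sigma\ge\frac12+\eta$. If $|t|\ge P^2$, then $\cC(t)^n\le\cW(t)$, and so $M(s)\le\cW(t)$ by \eqref{eq:trivial}. The same bound \eqref{eq:trivial} shows that $M_*$ is finite.

Now let $|t|\le P^2$ and $\sigma\ge\frac12+\eta$. Put $j:=208n$ and
\[
A(\chi):=\frac1{2\pi i}\int_{\re\xi=2}L_\cS(s+\xi,\chi)\,(Xe^{-j})^\xi\Big(\frac{\sinh\xi}\xi\Big)^j\frac{d\xi}\xi.
\]
We have $(\sinh\xi/\xi)^j=\mathbb E\,e^{\xi Y}$, where $Y$ is a sum of $j$ independent random variables, each uniform on $[-1,1]$. By Perron's formula,
\[
A(\chi)=\sum_{\fa\text{ prime to }\cS}\frac{\chi(\fa)}{\Nm\fa^s}\,\mathbb P\big(\Nm\fa<Xe^{Y-j}\big).
\]
Since $Y\le j$, Proposition~\ref{meanvalue} applies to this sum.

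We move the contour to $\xi=-b+iv$, where $b:=\sigma-\frac12+\eta\ge2\eta$. The residue at $\xi=0$ is $L_\cS(s,\chi)$. On the new line $|\sinh\xi/\xi|\le e^b/\langle v\rangle$, where $\langle v\rangle:=\max(1,|v|)$. The triangle inequality in $\ell^2$ and \eqref{eq:reflect} yield
\[
M(s)\le\exp(ny^{-6})+M_*\,\frac{(Xe^{-2j})^{-2\eta}}{4\pi\eta}\int_\R\cC(t+v)^{n\eta}\,\cW(t+v)\,\langle v\rangle^{-j}\,dv.
\]
Here
\[
(Xe^{-2j})^{-2\eta}=(e^{832}P^{-206})^{n\eta},\qquad\cC(t+v)\le3P^{204}\langle v\rangle,\qquad\cW(t+v)\le e^{n\eta}\langle v\rangle^{204n}\cW(t),
\]
where the last inequality uses $204/P\le\eta$. It follows that
\[
\frac{M(s)}{\cW(t)}\le\exp(ny^{-6})+\eta^{-1}\big(3e^{833}P^{-2}\big)^{n\eta}M_*\le\exp(ny^{-6})+\frac{M_*}2,
\]
because $P$ is large and $n$ is large in terms of $y$. The final bound also holds for $|t|\ge P^2$. Taking the supremum completes the proof.
\end{proof}

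\subsection{Special values}

\begin{proof}[Proof of Theorem~\ref{towers}]
Fix $s=\sigma+it$ with $\frac12\le\sigma\le1$ and $y^{-1}\le|t|\le y^y$, and write $z=x+i\tau$. Put
\[
\Psi(z):=\prod_{\chi\ne1}L_\cS(z,\chi),\qquad U(z):=\frac{\log|\Psi(z)|}{n_K},\qquad\rho:=y^{-2}=10\eta.
\]
The function $U$ is subharmonic on $\C$, and $n_K=n|G|$. The inequality of arithmetic and geometric means gives $|\Psi|^{2/|G|}\le1+M^2$. So Proposition~\ref{moment} implies that
\begin{equation}\label{eq:U}
U(z)\le2y^{-6}+204|\tau|/P\qquad(x\ge\tfrac12+\eta).
\end{equation}

\medskip\noindent\textbf{Step 1: a bound near $s$.}
We have $\log\cC(\tau)\ll y\log y+|\tau-t|$. By \eqref{eq:U} and \eqref{eq:reflect}, the inequality $U(z)\le y^{-1/2}+(\tau-t)^2$ therefore holds on the two lines $x=\frac12\pm3\rho$. Between these lines, the subharmonic function $U(z)+\re\big((z-\frac12-it)^2\big)$ tends to $-\infty$ as $|\tau|\to+\infty$, by \eqref{eq:trivial}. The maximum principle shows that it is at most $y^{-1/2}+9\rho^2$ there. Together with \eqref{eq:U}, this gives
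\[
U(z)\le2y^{-1/2}\qquad(|z-s|\le3\rho).
\]
Let $\mu n_K$ be the order of vanishing of $\Psi$ at $s$. Applying the maximum modulus principle to $\Psi(z)/(z-s)^{\mu n_K}$ on this disc, we obtain
\begin{equation}\label{eq:schwarz}
U(z)\le2y^{-1/2}-\mu\quad(|z-s|\le\rho),\qquad\frac{\log|\Psi^*(s)|}{n_K}\le2y^{-1/2}+2\mu\log y.
\end{equation}

\medskip\noindent\textbf{Step 2: the order of vanishing.}
Let $\mathbb D$ be the disc with center $2+it$ and radius $\frac32-\eta$. By \eqref{eq:U}, the superharmonic function $y^{-5}-U$ is non-negative on $\mathbb D$. The Euler product gives $U(2+it)\ge-2V/n\ge-y^{-5}$. So the mean value of $y^{-5}-U$ over $\mathbb D$ is at most $2y^{-5}$.

On the other hand, $\mathbb D$ contains the disc with center $s+\rho/2$ and radius $\rho/4$. On this smaller disc $y^{-5}-U\ge\mu-2y^{-1/2}$, by \eqref{eq:schwarz}. Therefore
\[
\mu\le2y^{-1/2}+O(y^{-5}\rho^{-2})\ll y^{-1/2}.
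\]
The second inequality in \eqref{eq:schwarz} now shows that $\log|\Psi^*(s)|\le n_K$.

\medskip\noindent\textbf{Final step.}
Letting $\mathfrak P$ run over the primes of $K$ above $\cS$, we have
\[
\zeta_K(z)=\Psi(z)\cdot\Big(\zeta_F(z)\prod_{\fp\in\cS}(1-\Nm\fp^{-z})\Big)\cdot\prod_{\mathfrak P}(1-\Nm\mathfrak P^{-z})^{-1}.
\]
Apply Cauchy's inequality to $(z-1)\zeta_F(z)$ on the circle $|z-s|=1$. By \eqref{eq:convex} and the assumption $|t|\ge y^{-1}$, this gives $h_s(F)\le P^{4n}$. So the special value of the middle factor has modulus at most $P^{5n}$, which is at most $e^{n_K}$ by \eqref{eq:W}.

Consider the logarithm of the modulus of the last factor at $z=s$, divided by $n_K$. The primes above $T$ contribute
\[
-\sum_{p\in T}\log|1-p^{-s}|=\sum_{p\in T}\Big(\frac{\cos(t\log p)}{p^\sigma}+O(p^{-2\sigma})\Big).
\]
The primes above $\{2\}\cup\cQ$ contribute $O(1)$. Every other $\mathfrak P$ lies above some $p\le y^{20}$ and has norm at least $p^2$. These primes contribute
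\[
\ll\sum_{p\le y^{20}}p^{-2\sigma}\ll1+\sum_{p\le y}p^{-2\sigma}.
\]
Since $\sum_{p\le y}p^{-2\sigma}\ge\frac14$, the stated inequality follows. The fields $K$ do not depend on $s$, and there are infinitely many of them because $n$ can be arbitrarily large.
\end{proof}

\section{Outside the critical strip}\label{sec:outside}

For $\sigma>1$ we combine Lemma~\ref{GS} with the use of inert primes made in \cite[Section~5.1]{CPP}.

\begin{proof}[Proof of Theorem~\ref{main} for $\sigma>1$]
Let $t\ne0$. As we saw in Section~\ref{sec:line}, there is a prime $p_0$ with $\cos(t\log p_0)<0$. Then $\varepsilon:=\log|1-p_0^{-s}|$ is positive. Choose $x\ge2p_0$ and an integer $d\ge2$ such that
\[
-\sum_{p>x}\log(1-p^{-\sigma})\le\frac\varepsilon4\qquad\text{and}\qquad\log\zeta(d\sigma)\le\frac\varepsilon4.
\]
By the Chinese remainder theorem, there is a monic $f\in\Z[z]$ of degree $d$ which is irreducible modulo every prime $p\le x$ other than $p_0$, and congruent to $(z-1)\cdots(z-d)$ modulo a high power of $p_0$. Let $E$ be the field generated by a root of $f$. By Hensel's lemma $p_0$ splits completely in $E$, while the other primes $p\le x$ are inert.

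Let $K:=EF'$, where $F'$ runs over the fields given by Lemma~\ref{GS} for $\mathcal T=\{p_0\}$ and a fixed $N$. These fields have bounded root discriminant and unbounded degree. The prime $p_0$ splits completely in $K$, and the primes of $K$ above any other $p\le x$ have norm at least $p^d$. The Euler product gives
\[
\frac{\log|\zeta_K(s)|}{n_K}\le-\varepsilon+\frac\varepsilon4+\frac\varepsilon4=-\frac\varepsilon2.
\]
This completes the proof of Theorem~\ref{main}.
\end{proof}

\section{The left of the critical line}\label{sec:left}

In this section we assume GRH and prove Theorem~\ref{converse}. For a prime power $m$, let $N_m(K)$ be the number of primes of $K$ of norm $m$. Let $N_\R(K)$ and $N_\C(K)$ be the numbers of real and complex places. Following \cite{TV}, a sequence of pairwise non-isomorphic fields is \emph{asymptotically exact} if all the limits
\[
\nu_\alpha:=\lim\frac{N_\alpha(K)}{\log\Delta_K}\qquad(\alpha=\R,\C,2,3,4,5,7,\dots)
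\]
exist. In the notation of \cite{TV} we have $\nu_\alpha=\phi_\alpha/2$. By Minkowski's bound these ratios are uniformly bounded, so every such sequence has an asymptotically exact subsequence. Let $\mathcal V$ be the set of all the vectors $\nu=(\nu_\alpha)$ which occur, and put
\[
\bar\nu:=\nu_\R+2\nu_\C,\qquad\kappa(\nu):=(\gamma_0+\log8\pi)\,\bar\nu+\tfrac\pi2\nu_\R.
\]
Then $\nu_m\le\bar\nu\ll1$ and $\kappa=\max_{\nu\in\mathcal V}\kappa(\nu)$.

We use two known consequences of GRH. The first is the basic inequality of Tsfasman and Vl\u adu\c t \cite{TV},
\begin{equation}\label{eq:basic}
\kappa(\nu)+2\sum_m\frac{\nu_m\log m}{\sqrt m-1}\le1.
\end{equation}
The second is Zykin's theorem \cite[Theorem~2]{Zykin}. It states that, along an asymptotically exact sequence and for $\sigma>\frac12$, the ratio $\log|(s-1)\zeta_K(s)|/\log\Delta_K$ tends to
\[
u_\nu(s):=-\sum_m\nu_m\log|1-m^{-s}|.
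\]
For $\sigma<\frac12$ we define
\[
u_\nu(s):=\tfrac12-\sigma+\nu_\R\log|\gamma_\R^*(s)|+\nu_\C\log|\gamma_\C^*(s)|+u_\nu(1-\bar s).
\]
By \eqref{eq:feh}, the ratio $\log h_s(K)/\log\Delta_K$ tends to $u_\nu(s)$ whenever $\sigma\ne\frac12$. Passing to an asymptotically exact subsequence of a sequence which realizes $\beta(s)$, we obtain
\begin{equation}\label{eq:min}
\beta(s)=\min_{\nu\in\mathcal V}u_\nu(s)\qquad(\sigma\ne\tfrac12).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{converse}]
(a) Finiteness follows from \eqref{eq:min} and \eqref{eq:basic}. For real $s>\frac12$ we have $u_\nu(s)\ge0$. Equality holds for the vector $\nu=0$, which comes from quadratic fields.

\smallskip
(b) Put $x:=\log|t|$ and $a:=\frac12-\sigma\ge1/\log x$. By Stirling's formula and the reflection formula, $\re\frac{\Gamma'}\Gamma(z)\ge\log|\mathrm{Im}(z)|-O(1)$ whenever $|\mathrm{Im}(z)|\ge1$. So, by \eqref{eq:gamma}, the gamma factors contribute at least $\bar\nu a(x-O(1))$ to $u_\nu(s)$. Next, we use $\nu_m\le\bar\nu$ for $m\le x$, and \eqref{eq:basic} for $m>x$, to get
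\[
u_\nu(1-\bar s)\ge-\sum_m\frac{\nu_m}{\sqrt m}\ge-2\bar\nu\sqrt x-\frac1{2\log x}.
\]
For large $|t|$ it follows that
\[
u_\nu(s)\ge\frac a2+\bar\nu\big(a(x-O(1))-2\sqrt x\big)\ge\frac a2
\]
for every $\nu\in\mathcal V$.

\smallskip
(c) By Theorem~\ref{main}, it suffices to show that
\[
\mathcal Z:=\{s:\sigma<\tfrac12,\ t\ne0,\ \beta(s)=0\}
\]
has measure zero. It is a Borel set, because \eqref{eq:min} shows that $\beta$ is upper semicontinuous on these two quadrants. Let $s\in\mathcal Z$, and choose $\nu$ with $u_\nu(s)=0$. On the quadrant which contains $s$, the function $u_\nu$ is harmonic, and by (b) it is not identically zero. So its expansion at $s$ begins with a term $\re(c(z-s)^k)$, where $c\ne0$ and $k\ge1$. The set $\{u_\nu<0\}$ therefore has density $\frac12$ at $s$, and it is disjoint from $\mathcal Z$. Thus no point of $\mathcal Z$ is a density point of $\mathcal Z$, and we conclude by Lebesgue's density theorem.

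\smallskip
(d) Put $f_\nu:=\nu_\R\Gamma_\R'/\Gamma_\R+\nu_\C\Gamma_\C'/\Gamma_\C$. The classical values of $\Gamma'/\Gamma$ at $\frac14$ and $\frac12$ give $2f_\nu(\frac12)=-\kappa(\nu)$. For $0<a<\frac12$, formula \eqref{eq:gamma} gives
\begin{equation}\label{eq:real}
\frac{u_\nu(\frac12-a)}a=1+\int_0^1\Big(f_\nu(\tfrac12+ax)+f_\nu(\tfrac12-ax)\Big)dx+\frac{u_\nu(\frac12+a)}a.
\end{equation}
If $\bar\nu=0$, this equals $1$. If $\bar\nu>0$, then $f_\nu$ is strictly concave on $(0,1)$. In this case the integral is strictly decreasing in $a$. It equals $-\kappa(\nu)+O(a^2)$ for $a\le\frac14$, and it tends to $-\infty$ as $a\to\frac12$. The last term of \eqref{eq:real} is non-negative and non-increasing in $a$.

Consequently, if $\beta(\sigma)\le0$ for some $\sigma\in(0,\frac12)$, then $\beta<0$ on $(0,\sigma)$. Such points $\sigma$ exist, because Lemma~\ref{GS} provides some $\nu\in\mathcal V$ with $\bar\nu>0$. Their supremum is the required $\sigma_0$.

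If $\kappa<1$, then \eqref{eq:real} is at least $1-\kappa-O(a^2)$ for small $a$, uniformly in $\nu$. Hence $\sigma_0<\frac12$. If $\kappa=1$, choose $\nu$ with $\kappa(\nu)=1$. By \eqref{eq:basic}, every $\nu_m$ vanishes. Then \eqref{eq:real} is negative for all $a\in(0,\frac12)$, and $\sigma_0=\frac12$.
\end{proof}

\end{document}
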